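\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{An elementary construction of curve classes\\ on rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

For a complex projective manifold $X$ of dimension $n\geq 1$, consider as in \cite{voisin} the following two quotients of the group of integral Hodge classes of degree $2n-2$:
\[
Z^{2n-2}(X)=\frac{{\rm Hdg}^{2n-2}(X,\Z)}{\langle\text{classes of curves}\rangle},\qquad
Z^{2n-2}_{rat}(X)=\frac{{\rm Hdg}^{2n-2}(X,\Z)}{\langle\text{classes of rational curves}\rangle}.
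\]
The vanishing of the first is the integral Hodge conjecture for $1$-cycles, which fails in general by Koll\'ar's examples \cite{trento}. We identify $H^{2n-2}(X,\Z)$ with $H_2(X,\Z)$ by Poincar\'e duality.

When $X$ is rationally connected, all of $H_2(X,\Z)$ consists of Hodge classes. Soul\'e and Voisin \cite{SV} asked whether $Z^{2n-2}(X)$ is then zero, and Koll\'ar \cite[Question 3(1)]{kollarport} asked the same for $Z^{2n-2}_{rat}(X)$. The two questions are equivalent by a theorem of Tian and Zong \cite{TZ}. Positive answers were first obtained for threefolds \cite{voisin06} and for several classes of Fano manifolds \cite{HV}, \cite{floris}. In arbitrary dimension, the main result of \cite{voisin} is the following.

\begin{theo}[Voisin]\label{conditional}
If the Tate conjecture is true for divisor classes on all smooth projective surfaces over finite fields, then $Z^{2n-2}(X)=0$ for every smooth projective rationally connected complex variety $X$.
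\end{theo}

Voisin deforms $X$ to a variety over a number field, reduces modulo a prime, and applies a theorem of Schoen \cite{schoen}. The hypothesis on the Tate conjecture has recently been removed, by Hu and Wu \cite{HW}, \cite{HW2} and by Tian and Xu \cite{TX}.

The proof in \cite{TX} is algebraic and also works in positive characteristic. It uses \'etale descent along a family of very free curves, together with degenerations of stable maps of genus one and of their cyclic covers. (The authors also report an analytic proof, which we have not seen.)

The proof in \cite{HW}, the simplest one known to us, is analytic and builds on work of Gournay \cite{gournay} and of Du, Guo and Xie \cite{DGX}. One starts from a smooth sphere in $X$, puts a holomorphic structure with $H^1=0$ on the pulled back tangent bundle, and nearly fills the sphere with a Vitali packing of discs. A rational curve is grafted into each disc by means of a cutoff function, with uniform estimates on thin annuli. The resulting map is made holomorphic by solving a nonlinear $\bar\partial$-equation, using $L^4$ elliptic estimates and the Sobolev embedding.

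This note gives a proof in which no differential equation has to be solved. The analysis reduces to a Riemann sum, Laurent series and the contraction principle. We begin with two geometric statements. The first allows us to work in a vector space.

\begin{prop}\label{linear}
For any complex projective manifold $X$, there exist an open set $\Omega\subset\C^N$ and a holomorphic submersion $q:\Omega\to X$ which has a continuous section.
\end{prop}

\begin{prop}\label{osculation}
Let $q:\Omega\to X$ be as above, with $X$ rationally connected, and let $K\subset\Omega\times\C^N$ be compact. There are constants $\delta,C>0$ with the following property. Given $(a,b)\in K$, put $B=\{x\in\C^N:|x-a|<\delta\}$ and $\Delta=\{w\in\C:|w|<\delta\}$. Then there exist holomorphic maps
\[
G:\PP^1\times B\to X,\qquad E:\Delta\times B\to\C^N
\]
such that, for $w\in\Delta$ and $x,x'\in B$, the point $x+wb+E(w,x)$ lies in $\Omega$ and
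\begin{gather}
G(w,x)=q\bigl(x+wb+E(w,x)\bigr),\label{contact}\\
|E(w,x)|\leq C|w|^3,\qquad |E(w,x)-E(w,x')|\leq C|w|^3\,|x-x'|.\label{cubic}
\end{gather}
\end{prop}

In words, up to an error of order three, $q$ sends a small piece of any line into a rational curve of $X$. From this we deduce Theorem \ref{conditional} in the unconditional form of \cite{HW} and \cite{TX}. For a continuous map $g:\PP^1\to X$, we write $[g]=g_*[\PP^1]$.

\begin{theo}\label{main}
Let $X$ be a smooth projective rationally connected complex variety. Every $\alpha\in H_2(X,\Z)$ is of the form $[g]-[g_1]-\dots-[g_k]$ for some morphisms $g,g_1,\dots,g_k:\PP^1\to X$. In particular,
\[
Z^{2n-2}(X)=Z^{2n-2}_{rat}(X)=0.
\]
\end{theo}

Here is the argument. We lift $\alpha$ to a smooth sphere in $\Omega$. Away from small discs, this sphere is close to a rational function with $O(\eps^{-2})$ simple poles, placed on a grid of mesh $\eps$. Near each pole the function leaves $\Omega$ along a line, and Proposition \ref{osculation} lets us follow a rational curve of $X$ instead, with a mismatch $O(\eps^3)$. The sum of all the mismatches is thus $O(\eps)$, and a contraction removes them.

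\medskip

\noindent{\bf Sources.} Making a map holomorphic by inserting many small bubbles is an idea which goes back to Taubes and Donaldson (see \cite{donaldson}). It was developed for maps from curves in \cite{gournay} and \cite{DGX}, the latter using families of rational curves with prescribed first jet. The plan of representing $\alpha$ by a sphere and subtracting the inserted curves, and hence the shape of the formula in Theorem \ref{main}, are those of \cite{HW}. Proposition \ref{linear} combines Jouanolou's device \cite{jouanolou} with an easy case of the tubular neighbourhood theorem of Docquier and Grauert \cite{DG}. Lemma \ref{riemann} adapts the usual proof of the Hartogs--Rosenthal theorem, and gluing by additive splitting and iteration is the method of Cartan's lemma, familiar in Oka theory \cite[Chapter 5]{forstneric}. Our contribution is to carry out the construction in $\Omega$ and to ask for one more order of contact. These two changes dispense with the auxiliary holomorphic structure, the packing, the cutoffs and the elliptic theory.

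\section{Linearization and osculation}

We use three standard facts, in which $X$ is a complex projective manifold.
\begin{itemize}
\item[(a)] If $X$ is rationally connected, it is simply connected \cite[Corollary 4.18]{debarre}.
\item[(b)] If $X$ is rationally connected, then for every $y\in X$ there is a morphism $\gamma:\PP^1\to X$ with $\gamma(0)=y$ and $\gamma^*T_X$ ample (\cite{KMM}, \cite[Theorem IV.3.9]{kollarbook}).
\item[(c)] If $\gamma:\PP^1\to X$ satisfies $H^1(\PP^1,\gamma^*T_X)=0$, then ${\rm Mor}(\PP^1,X)$ is smooth at $\gamma$, with tangent space $H^0(\PP^1,\gamma^*T_X)$ \cite[Theorem II.1.7]{kollarbook}.
\end{itemize}

\begin{proof}[\bf Proof of Proposition \ref{linear}]
Embed $X$ in $\PP^m$, and let $\C^N$ be the space of square matrices of size $m+1$. The projectors of rank one form a closed subvariety $\{\Pi^2=\Pi,\ {\rm tr}\,\Pi=1\}$ of $\C^N$. It is a single conjugacy class, so it is smooth, and the equivariant map $\Pi\mapsto{\rm Im}\,\Pi\in\PP^m$ is a submersion on it. The inverse image $Y$ of $X$ is therefore a smooth affine variety, and $Y\to X$ is a submersion. Orthogonal projectors provide a continuous section $s:X\to Y$.

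Since $Y$ is affine, the subbundle $T_Y\subset Y\times\C^N$ has an algebraic complement $\mathcal N$. The map
\[
\mathcal N\to\C^N,\qquad (y,v)\mapsto y+v,
\]
is a local biholomorphism at each point of the zero section $Y$, and it is injective on the compact set $s(X)\subset Y$. Hence it maps a neighbourhood of $s(X)$ in $\mathcal N$ biholomorphically onto an open set $\Omega$. We take for $q$ its inverse, followed by the projections $\mathcal N\to Y\to X$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{osculation}]
We first establish a local version.

\begin{lemm}\label{local}
For every $(a_0,b_0)\in\Omega\times\C^N$ there are an open neighbourhood $W$ of this point, a disc $\Delta_0\subset\C$ centred at $0$, and holomorphic maps $G:\PP^1\times W\to X$ and $R:\Delta_0\times W\to\C^N$ such that
\[
G(w,x,b)=q\bigl(x+wb+w^3R(w,x,b)\bigr)\quad\text{on }\Delta_0\times W,
\]
the argument of $q$ lying in $\Omega$.
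\end{lemm}

\begin{proof}[\bf Proof]
Suppose first that $b_0=0$. Take $\gamma$ as in (b) with $\gamma(0)=q(a_0)$, and set $\gamma_0(w)=\gamma(w^3)$. The $2$-jet of $\gamma_0$ at $0$ is that of the constant map, and $\gamma_0^*T_X$ is a sum of line bundles of degree at least $3$. By (c), ${\rm Mor}(\PP^1,X)$ is smooth at $\gamma_0$. Consider the map which sends a morphism near $\gamma_0$ to its $2$-jet at $0$, that is, to its first three Taylor coefficients in a chart around $q(a_0)$. Its differential at $\gamma_0$ is the restriction map
\[
H^0(\PP^1,\gamma_0^*T_X)\to\gamma_0^*T_X\otimes\mathcal O_{\PP^1,0}/(w^3),
\]
which is onto. So it has a holomorphic section near the constant jet at $q(a_0)$. For $(x,b)$ close to $(a_0,0)$, we apply this section to the $2$-jet of $w\mapsto q(x+wb)$, and call the resulting morphism $G(\cdot,x,b)$.

As $q$ is a submersion, we can complete it to a biholomorphism $(q,q')$ from a neighbourhood of $a_0$ onto an open subset of $X\times\C^{N-n}$. For $(w,x,b)$ near $(0,a_0,0)$, put
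\[
\Gamma(w,x,b)=(q,q')^{-1}\bigl(G(w,x,b),\,q'(x+wb)\bigr).
\]
Then $q\circ\Gamma=G$, and $\Gamma(\cdot,x,b)$ has the same $2$-jet at $0$ as $w\mapsto x+wb$. Thus $\Gamma=x+wb+w^3R$ with $R$ holomorphic.

For arbitrary $b_0$, choose $t>0$ so small that $(a_0,tb_0)$ lies in the neighbourhood just found, and use the maps $G(w/t,x,tb)$ and $t^{-3}R(w/t,x,tb)$.
\end{proof}

After shrinking $W$ and $\Delta_0$, we may assume that $R$ and its differential are bounded. Cover $K$ by finitely many such sets $W$, and let $C$ be a common bound. Choose $\delta$ smaller than the radii of the corresponding discs $\Delta_0$, and such that the ball of radius $\delta$ around any point of $K$ lies in one of these sets $W$. For $(a,b)\in K$, the maps $G(w,x,b)$ and $E(w,x)=w^3R(w,x,b)$ attached to that set satisfy (\ref{contact}) and (\ref{cubic}).
\end{proof}

\section{Consequence of the Cauchy--Pompeiu formula}

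Let $f:\C\to\C^N$ be smooth with compact support. The Cauchy--Pompeiu formula \cite[Theorem 1.2.1]{hormander} states that
\begin{equation}\label{pompeiu}
f(z)=\int_\C\frac{b(\zeta)}{z-\zeta}\,d\lambda(\zeta),\qquad b:=\frac1\pi\frac{\partial f}{\partial\bar z},
\end{equation}
where $\lambda$ is Lebesgue measure. For small $\eps>0$ and $p\in\eps\Z[i]$, let $Q_p$ be the closed square of side $\eps$ centred at $p$, with sides parallel to the axes. Set
\[
w_p(z)=\frac{\eps^2}{z-p},\qquad P=\{p\in\eps\Z[i]:b(p)\neq0\}.
\]
The set $P$ has $O(\eps^{-2})$ elements. The Riemann sum of (\ref{pompeiu}), and the same sum with one term omitted, are the rational functions
\[
\varphi=\sum_{p\in P}w_p\,b(p),\qquad \varphi_p=\varphi-w_p\,b(p).
\]
Throughout, the constants implied by $O(\cdot)$ are independent of $\eps$, $p$ and $z$.

\begin{lemm}\label{riemann}
For $p\in\eps\Z[i]$ and $z\in Q_p$, one has $|\varphi_p(z)-f(z)|=O(\eps^{1/3})$.
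\end{lemm}

\begin{proof}[\bf Proof]
Let $M$ bound both $|b|$ and the Lipschitz constant of $b$. We have $\varphi_p(z)=\int\kappa\,d\lambda$, where the step function $\kappa$ is $0$ on $Q_p$ and $b(p')/(z-p')$ on $Q_{p'}$ for $p'\neq p$. For $\zeta\in Q_{p'}$ with $p'\ne p$, we have $|\zeta-p'|\leq\eps\leq2|z-p'|$, hence $|z-\zeta|\leq3|z-p'|$. Therefore, almost everywhere,
\[
|\kappa(\zeta)|\leq\frac{3M}{|z-\zeta|},\qquad\text{and}\qquad
\Bigl|\kappa(\zeta)-\frac{b(\zeta)}{z-\zeta}\Bigr|\leq\frac{M\eps}{|z-\zeta|}+\frac{3M\eps}{|z-\zeta|^2}\quad\text{if }\zeta\notin Q_p.
\]
Now integrate $\kappa(\zeta)-b(\zeta)/(z-\zeta)$. By the first bound, the disc $|\zeta-z|\leq\eps^{1/3}$ contributes $O(\eps^{1/3})$. This disc contains $Q_p$ for small $\eps$. Outside it, the integrand is $O(\eps^{1/3})$ by the second bound, and it vanishes off a fixed bounded set.
\end{proof}

We shall also need a bound for the two halves of a Laurent series. We write $\|\cdot\|$ for the supremum norm of a map on its domain.

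\begin{lemm}\label{laurent}
Let $e$ be a bounded holomorphic map from the annulus $\eps/4<|z-p|<\eps/2$ to $\C^N$. Then $e=e^++e^-$, where $e^+$ is holomorphic on $\{|z-p|<\eps/2\}$, $e^-$ is holomorphic on $\{|z-p|>\eps/4\}\cup\{\infty\}$, both depend linearly on $e$, and $\|e^\pm\|\leq4\|e\|$.
\end{lemm}

\begin{proof}[\bf Proof]
Let $e^+$ and $e^-$ collect the terms of nonnegative and of negative degree in the Laurent series of $e$. Cauchy's inequalities give $|e^+|\leq\|e\|\sum_{j\geq0}(2/3)^j=3\|e\|$ for $|z-p|\leq\eps/3$, and $|e^-|\leq\|e\|\sum_{j\geq1}(3/4)^j=3\|e\|$ for $|z-p|\geq\eps/3$. At the remaining points, use $e^\pm=e-e^\mp$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $q:\Omega\to X$ be given by Proposition \ref{linear}. By (a) and the Hurewicz theorem, $\alpha$ is the class of a continuous map $\PP^1\to X$, which we lift to $\Omega$ by the section. After a homotopy in $\Omega$, the lift is a smooth map $f:\PP^1\to\Omega$ which is constant near $\infty$. Translating $\Omega$, we may assume that this constant is $0$. Thus $\alpha=[q\circ f]$, and the notation above applies to $f$.

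Apply Proposition \ref{osculation} to the compact set $K=\{(f(z),b(z)):z\in\C\}$. The constants $\delta$ and $C$ do not depend on $\eps$. For $p\in P$, let $B_p$, $G_p$, $E_p$ be the ball and the maps attached to $(f(p),b(p))$.

We cover $\PP^1$ by the open sets
\[
U=\PP^1\setminus\bigcup_{p\in P}\{|z-p|\leq\eps/4\},\qquad D_p=\{|z-p|<\eps/2\}\quad(p\in P).
\]
The discs $D_p\subset Q_p$ are pairwise disjoint, and $A_p=D_p\cap U$ is the annulus of Lemma \ref{laurent}. For $p\in P$ we have $|w_p|<4\eps$ on $U$. Since the squares cover $\C$, Lemma \ref{riemann} gives
\begin{equation}\label{close}
|\varphi-f|=O(\eps^{1/3})\ \text{ on }U,\qquad|\varphi_p-f(p)|=O(\eps^{1/3})\ \text{ on }D_p.
\end{equation}

\medskip
\noindent{\it Construction of $g$.} Consider the Banach space of families $e=(e_p)_{p\in P}$ of bounded holomorphic maps $e_p:A_p\to\C^N$, with the norm $\|e\|_1=\sum_p\|e_p\|$. Let $\mathcal B$ be its closed ball of radius $\eps^{1/3}$ centred at $0$. To $e\in\mathcal B$ we associate the holomorphic maps
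\[
u=\varphi+\sum_{p\in P}e_p^-\ \text{ on }U,\qquad
h_p=\varphi_p-e_p^++\sum_{p'\in P\setminus\{p\}}e_{p'}^-\ \text{ on }D_p.
\]
By construction,
\begin{equation}\label{overlap}
u=h_p+w_p\,b(p)+e_p\quad\text{on }A_p.
\end{equation}
By Lemma \ref{laurent}, $u-\varphi$ and $h_p-\varphi_p$ depend linearly on $e$ and are bounded by $4\|e\|_1$. So (\ref{close}) holds also for $u$ and $h_p$ in place of $\varphi$ and $\varphi_p$, uniformly in $e\in\mathcal B$. For small $\eps$ we thus have $u(U)\subset\Omega$, $h_p(D_p)\subset B_p$ and $4\eps<\delta$, and we can define
\[
\Theta(e)=\bigl(E_p(w_p,h_p)|_{A_p}\bigr)_{p\in P}.
\]
Summing the inequalities (\ref{cubic}) over $P$, we get for $e,e'\in\mathcal B$
\[
\|\Theta(e)\|_1\leq\theta,\qquad\|\Theta(e)-\Theta(e')\|_1\leq4\theta\,\|e-e'\|_1,
\]
where
\[
\theta=\#P\cdot C(4\eps)^3=O(\eps).
\]
Hence, for small $\eps$, $\Theta$ is a contraction of $\mathcal B$ into itself. Let $e$ be its fixed point. Then (\ref{overlap}) and (\ref{contact}) give
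\[
q\circ u=q\bigl(h_p+w_p\,b(p)+E_p(w_p,h_p)\bigr)=G_p(w_p,h_p)\quad\text{on }A_p.
\]
The right-hand side is holomorphic on all of $D_p$, because $w_p$ is a holomorphic map to $\PP^1$ and $G_p$ is defined on $\PP^1\times B_p$. So the maps $q\circ u$ on $U$ and $G_p(w_p,h_p)$ on $D_p$ glue to a holomorphic map $g:\PP^1\to X$.

\medskip
\noindent{\it The class of $g$.} On the closed disc $D'_p=\{|z-p|\leq\eps/3\}$, the function $w'_p(z)=9\,\overline{(z-p)}$ is bounded by $3\eps$, and it agrees with $w_p$ on the boundary. We therefore obtain a continuous map $v:\PP^1\to\Omega$ by setting
\[
v=u\ \text{ outside }\bigcup_{p\in P}D'_p,\qquad v=h_p+w'_p\,b(p)+E_p(w'_p,h_p)\ \text{ on }D'_p.
\]
It satisfies $|v-f|=O(\eps^{1/3})$ everywhere. For small $\eps$ the linear homotopy from $f$ to $v$ stays in $\Omega$, so that $[q\circ v]=\alpha$.

The maps $g$ and $q\circ v$ coincide outside the discs $D'_p$. On $D'_p$, they are the composites with $G_p$ of the two maps
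\[
(w_p,h_p),\ (w'_p,h_p):D'_p\to\PP^1\times B_p.
\]
These agree on the boundary, so their difference is a $2$-cycle $\sigma_p$ in $\PP^1\times B_p$, and
\[
[g]-\alpha=\sum_{p\in P}G_{p*}[\sigma_p]\quad\text{in }H_2(X,\Z).
\]
Now $w_p$ is an orientation preserving homeomorphism of $D'_p$ onto $\{|w|\geq3\eps\}\cup\{\infty\}$, and $w'_p$ is an orientation reversing homeomorphism onto $\{|w|\leq3\eps\}$. Thus $\sigma_p$ has degree one over $\PP^1$. As $B_p$ is a ball, $\sigma_p$ is homologous to $\PP^1\times\{f(p)\}$. With $g_p=G_p(\cdot,f(p))$, we conclude that
\[
\alpha=[g]-\sum_{p\in P}[g_p].
\]
Finally, a holomorphic map $\PP^1\to X$ is algebraic, and its class is zero or a multiple of the class of its image, which is a rational curve. So rational curves generate $H_2(X,\Z)$, and both $Z^{2n-2}_{rat}(X)$ and $Z^{2n-2}(X)$ vanish.
\end{proof}

\begin{rema}
All the equalities above hold in integral homology, so torsion classes need no separate treatment. On the other hand, the argument depends on the complex topology. For the $l$-adic statement on separably rationally connected varieties in positive characteristic, we refer to \cite{TX}.
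\end{rema}

\end{document}
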